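\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{\bf Large solutions of fractal Hamilton--Jacobi--KPZ equations:\\ mass, self-similar asymptotics, and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $u_t=-\cL u+|\nabla u|^q$ in $\R^N$, with a L\'evy operator $\cL$ of large-scale order $\alpha\in(1,2]$, models an interface growing under deposition and random hopping. We classify the large-time behavior of its integrable Lipschitz solutions, without restrictions on their size or sign. For $q\ge\alpha$, every solution has bounded mass and behaves like a multiple of the linear kernel, as conjectured by Karch and Woyczy\'nski. For $q\le (N+\alpha)/(N+1)$, every solution of positive mass approaches an explicit self-similar solution of the inviscid equation. Between these exponents, a single critical amplitude of the initial datum separates the two behaviors, and we find the exact order of all $L^p$-norms of the threshold solution.
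\end{abstract}

\section{Introduction}

Kardar, Parisi and Zhang \cite{KPZ} described the height of a growing interface by an equation in which a Laplacian competes with the square of the gradient. If the deposited particles can also jump along the surface, and if other powers of the gradient are allowed, one arrives at the problem
\begin{equation}\label{eq:lambda}
u_t=-\cL u+\lambda|\nabla u|^q,\qquad u(0)=u_0\in X:=L^1(\R^N)\cap W^{1,\infty}(\R^N),
\end{equation}
studied by Karch and Woyczy\'nski \cite{KW}. Here $q>1$, $\lambda\ne0$, and $\cL$ is a L\'evy operator:
\[
-\cL g(x)=b\cdot\nabla g+\tr(QD^2g)+\int_{\R^N}\big(g(x+y)-g(x)-y\cdot\nabla g(x)\mathbf 1_{\{|y|<1\}}\big)\,\Pi(dy),
\]
with $b\in\R^N$, $Q\ge0$ and $\int\min(1,|y|^2)\,\Pi(dy)<\infty$. The basic example is $(-\Delta)^{\alpha/2}$ with $1<\alpha\le2$.

The main theorem of \cite{KW}, Theorem 2.7, is conditional. For perturbations of $(-\Delta)^{\alpha/2}$, it says that if the mass $M(t)=\int u(x,t)\,dx$ has a finite limit, then $u(t)$ is asymptotic in $L^1$ to a multiple of the stable kernel. For $\lambda>0$ and $u_0\ge0$, the condition is verified there in two cases: for small data when
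\[
q>q_c:=\frac{N+\alpha}{N+1},
\]
and for all data when $q\ge2$ and $\cL$ has a nondegenerate Brownian part. It is shown to fail for $q\le q_c$. Two conjectures are made in \cite[Remark 2.4]{KW}:
\begin{itemize}
\item[(a)] if $\cL$ has a nontrivial $\alpha$-stable part and $q\ge\alpha$, then every nonnegative solution has bounded mass;
\item[(b)] if $\cL=(-\Delta)^{\alpha/2}$ and $q_c<q<\alpha$, then large solutions have unbounded mass and are governed by the nonlinear term.
\end{itemize}
We prove both conjectures, and we replace the conditional theorem by a classification of all solutions.

More is known for $\cL=-\Delta$. Lauren\c cot and Souplet \cite{LS} identified the exponents $q_c$ and $2$ for the growth of mass. Benachour, Karch and Lauren\c cot \cite{BKL} proved Gaussian asymptotics in $W^{1,p}$ for $q\ge2$, and for small data when $q>q_c$. They also proved uniform convergence to an inviscid profile for large data when $q<2$. See Gilding \cite{G} for the limit of the supremum, and \cite{L} for degenerate diffusion. For $q_c<q<2$, Ben-Artzi, Souplet and Weissler \cite{BSW} constructed a self-similar solution which is of neither type. The smallness and largeness conditions of \cite{BKL} leave a gap. Theorem \ref{th:threshold} below closes it and, to our knowledge, is new even for the Laplacian. It is an analogue of the threshold theorems for $u_t=\Delta u+u^p$ in \cite{Ka,PQ}.

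Other work on the nonlocal equation concerns well-posedness and regularity \cite{DI,JLR}, and small solutions when $\alpha=1$ \cite{IK}. Higher-order expansions of solutions which behave like the linear kernel are obtained, for a general class of integral equations, in \cite{IKK}. We know of no earlier proof of (a) or (b) for $\alpha<2$.

The assumptions and results are stated in Section 2. Section 3 collects the comparison principle and the linear estimates. Section 4 treats the solutions governed by diffusion and contains the central argument, Proposition \ref{prop:key}. The solutions governed by the nonlinearity are studied in Section 5, and the threshold in Section 6.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $g_\pm=\max(\pm g,0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $q'=q/(q-1)$. The letters $C,c$ denote positive constants independent of $x$ and $t$. Statements of \cite{KW} are numbered as in its arXiv version.

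\section{Main results and comments}

Let $a(\xi)$ be the symbol of $\cL$, and let $G_t$ be the probability measure for which $e^{-t\cL}g=G_t*g$. We fix $\alpha\in(1,2]$ and assume throughout that $G_t$ has a density satisfying
\begin{equation}\label{A1}
\|\nabla G_t\|_1\le Ct^{-1/\alpha}\qquad\text{for all }t>0.
\end{equation}
This holds for $\cL=(-\Delta)^{\alpha/2}+\mathcal K$ with an arbitrary L\'evy operator $\mathcal K$. With $\alpha=2$, it holds whenever $Q$ is nondegenerate. For $q<\alpha$ we also assume that
\begin{equation}\label{A2}
\lim_{\xi\to0}a(\xi)/|\xi|^\alpha=1.
\end{equation}
Let $P_t$ be the kernel of $e^{-t(-\Delta)^{\alpha/2}}$. The operators in \cite[Theorem 2.7]{KW} satisfy both conditions. Indeed, \eqref{A2} is assumed there, and $G_t=e^{-t\mathcal K}P_t$ with $e^{-t\mathcal K}$ uniformly bounded on $L^1$.

Multiplying $u$ by $\operatorname{sign}(\lambda)|\lambda|^{1/(q-1)}$ reduces \eqref{eq:lambda} to
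\begin{equation}\label{eq}
u_t+\cL u=|\nabla u|^q,\qquad u(0)=u_0\in X.
\end{equation}
Since $u_0$ may have any sign, this covers both deposition ($\lambda>0$) and evaporation ($\lambda<0$). The solution is global and classical for $t>0$ (Proposition \ref{prop:exist}). Its mass $M(t)$ is nondecreasing, while $S(t)=\sup_xu(x,t)\ge0$ is nonincreasing. We put
\[
M_\infty=\lim_{t\to\infty}M(t),\qquad m=\lim_{t\to\infty}S(t),\qquad \gamma=\frac{\alpha-q}{\alpha(q-1)}.
\]
The exponent $\gamma$ comes from scaling. It satisfies
\begin{equation}\label{gamma}
q\Big(\gamma+\frac1\alpha\Big)=\gamma+1,\qquad (q-1)\Big(\gamma+\frac1\alpha\Big)=1-\frac1\alpha,\qquad \gamma<\frac N\alpha\iff q>q_c.
\end{equation}
Finally, the inviscid equation $Z_t=|\nabla Z|^q$ has the self-similar solutions
\[
Z_A(x,t)=\big(A-c_q|x|^{q'}t^{1-q'}\big)_+,\qquad A>0,\quad c_q=(q-1)q^{-q'}.
\]

We distinguish three types of behavior.
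\begin{itemize}
\item The solution is \emph{diffusive} if $M_\infty<\infty$ and, for $j=0,1$ and all $p\in[1,\infty]$,
\begin{equation}\label{D}
\lim_{t\to\infty}t^{\frac N\alpha(1-\frac1p)+\frac j\alpha}\big\|\nabla^j\big(u(t)-M_\infty G_t\big)\big\|_p=0.
\end{equation}
Under \eqref{A2}, one may replace $G_t$ by the self-similar kernel $P_t$ (Lemma \ref{lem:A2}).
\item The solution is \emph{hyperbolic} if $m>0$ and, for all $p\in[1,\infty]$,
\begin{equation}\label{H}
\lim_{t\to\infty}t^{-\frac N{qp}}\|u(t)-Z_m(t)\|_p=0.
\end{equation}
In particular, $t^{-N/q}M(t)\to\|Z_m(1)\|_1>0$.
\item The solution is of \emph{threshold type} if, for all large $t$ and all $p\in[1,\infty]$,
\begin{equation}\label{T}
c\,t^{\frac N{\alpha p}-\gamma}\le\|u(t)\|_p\le C\,t^{\frac N{\alpha p}-\gamma}.
\end{equation}
\end{itemize}

Our first result proves conjecture (a), including the endpoint $q=\alpha$.

\begin{theorem}\label{th:diff}
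Assume \eqref{A1} and let $q\ge\alpha$. Then, for every $u_0\in X$, the solution of \eqref{eq} is diffusive.
\end{theorem}

\begin{remark}
With $\alpha=2$, this contains \cite[Theorem 2.4]{KW}. In comparison with \cite[Theorem 2.7]{KW}, neither bounded mass nor decay of $u$ is assumed, and the convergence includes $p=\infty$ and the gradient.
\end{remark}

For small $q$, diffusion cannot balance any positive mass.

\begin{theorem}\label{th:hyp}
Assume \eqref{A1}--\eqref{A2} and let $1<q\le q_c$. Then, for every $u_0\in X$, either the solution is hyperbolic or $\|u(t)\|_1\to0$. It is hyperbolic whenever $u_0\not\equiv0$ and $\int u_0\ge0$.
\end{theorem}

\begin{remark}
For $N\ge2$ and $u_0\ge0$, the lower bounds for $M(t)$ in \cite[Theorem 4.1]{KW} are of order $t^{(N+\alpha-(N+1)q)/\alpha}$ if $q<q_c$, and $\log t$ if $q=q_c$. The true order is $t^{N/q}$ in both cases. For $\cL=-\Delta$ and $u_0\ge0$, we claim no novelty for the positivity of $m$ or for the case $p=\infty$ of \eqref{H}; see \cite{BKL,G}.
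\end{remark}

In the remaining range all three types occur. The next theorem contains conjecture (b).

\begin{theorem}\label{th:threshold}
Assume \eqref{A1}--\eqref{A2}, and let $q_c<q<\alpha$ and $\varphi\in X$. If $\varphi\le0$, the solution with datum $\varphi$ is diffusive. Otherwise, there is $\theta_*\in(0,\infty)$ such that the solution with datum $\theta\varphi$ is
\begin{itemize}
\item[\rm(i)] diffusive if $0<\theta<\theta_*$;
\item[\rm(ii)] of threshold type if $\theta=\theta_*$;
\item[\rm(iii)] hyperbolic if $\theta>\theta_*$.
\end{itemize}
\end{theorem}

\begin{remark}
In terms of \eqref{eq:lambda}, each datum which is positive somewhere has exactly one critical deposition intensity, $\lambda_*=\theta_*^{q-1}$. The mass is bounded for $0<\lambda<\lambda_*$. It is of exact order $t^{N/\alpha-\gamma}$ for $\lambda=\lambda_*$, and of exact order $t^{N/q}$ for $\lambda>\lambda_*$. No other growth rate is possible.
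\end{remark}

\begin{remark}
We do not prove that the threshold solution converges to a self-similar profile. Nor do we study the rate of decay in the second alternative of Theorem \ref{th:hyp}.
\end{remark}

\section{Existence, comparison, and linear estimates}

We begin with standard properties of the kernel. Writing $G_t$ as a convolution of $j$ copies of $G_{t/j}$, and using $\|g\|_\infty\le\|\partial_1\cdots\partial_Ng\|_1$, we deduce from \eqref{A1} that
\begin{equation}\label{kernel}
\|\nabla^jG_t\|_p\le C_jt^{-\beta(j,p)},\qquad \beta(j,p)=\frac N\alpha\Big(1-\frac1p\Big)+\frac j\alpha.
\end{equation}
Consequently, for fixed $s>0$ and $g\in L^1$,
\begin{equation}\label{linas}
\lim_{t\to\infty}t^{\beta(j,p)}\Big\|\nabla^j\Big(G_{t-s}*g-G_t\int g\Big)\Big\|_p=0.
\end{equation}
Indeed, the difference equals $G_{t-s}*g_0$, where $g_0=g-G_s\int g$ has mean zero. For $t\ge2s$, the expression is therefore at most $C\int|g_0(y)|\min(1,|y|t^{-1/\alpha})\,dy$.

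\begin{lemma}\label{lem:A2}
Assume also \eqref{A2}. Then $t^{N/\alpha}G_t(t^{1/\alpha}\,\cdot)\to P_1$ in $W^{1,p}$ as $t\to\infty$, for all $p\in[1,\infty]$. Moreover,
\begin{gather}
\frac{\tr Q}{r^2}+\int\min\Big(\frac{|y|}r,\frac{|y|^2}{r^2}\Big)\Pi(dy)\le Cr^{-\alpha}\qquad(r\ge1),\label{levy}\\
-\cL g(x)=\tr(QD^2g(x))+\int\big(g(x+y)-g(x)-y\cdot\nabla g(x)\big)\Pi(dy).\label{Lform}
\end{gather}
\end{lemma}

\begin{proof}
The rescaled kernels are probability densities whose characteristic functions tend to $e^{-|\xi|^\alpha}$. By \eqref{kernel}, they are bounded in every $W^{j,p}$. Hence they converge to $P_1$ locally uniformly, then in $L^1$ by Scheff\'e's lemma, and then in $W^{1,p}$ by interpolation.

Averaging the inequality $\operatorname{Re}a(\xi)=Q\xi\cdot\xi+\int(1-\cos y\cdot\xi)\,\Pi(dy)\le C|\xi|^\alpha$ over $|\xi|\le1/r$ gives
\[
r^{-2}\tr Q+\int\min(1,|y|^2/r^2)\,\Pi(dy)\le Cr^{-\alpha}.
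\]
Since $\alpha>1$, summation over dyadic annuli gives \eqref{levy}. Thus \eqref{Lform} holds up to a constant drift. By \eqref{levy}, the right-hand side of \eqref{Lform} has a symbol which is $O(|\xi|^\alpha)$ near $0$. So \eqref{A2} forces the drift to vanish.
\end{proof}

All our comparison arguments use the following form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $z$ be bounded and continuous on $\R^N\times[t_0,T]$, and of class $C^{2,1}$ for $t>t_0$. Assume that $z(t_0)\le0$ and $\limsup_{|x|\to\infty}\sup_tz(x,t)\le0$. If $z_t(x,t)\le0$ whenever $t>t_0$ and $z(\cdot,t)$ has a positive global maximum at $x$, then $z\le0$.
\end{lemma}

\begin{proof}
Otherwise $z-\eta(t-t_0)$ attains a positive maximum for some $\eta>0$. At that point $t>t_0$ and $z_t\ge\eta$, a contradiction.
\end{proof}

At a global spatial maximum we have $\nabla z=0$ and $\cL z\ge0$. Hence it suffices to check that $z_t+\cL z\le0$ at such points. In particular, a subsolution of $w_t+\cL w=H(x,t,\nabla w)$ stays below a supersolution if their difference satisfies the conditions of the lemma at $t_0$ and at infinity.

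Besides \eqref{eq}, we use the auxiliary equation
\begin{equation}\label{aux}
W_t+\cL W=\e t^{1/\alpha-1}|\nabla W|+f,\qquad 1\le t_0<t\le T,
\end{equation}
where $f\in C([t_0,T];L^1)$ has a bounded spatial gradient.

\begin{proposition}\label{prop:exist}
For every initial datum in $X$, equations \eqref{eq} (with $t_0=0$) and \eqref{aux} have a unique mild solution $W\in C([t_0,T];L^1)\cap L^\infty(t_0,T;W^{1,\infty})$, for any finite $T$. It is of class $C^{2,1}$ for $t>t_0$, and it tends to $0$ as $|x|\to\infty$, uniformly in $t$. The quantity $(t-t_0)^{1/\alpha}(\|\nabla W\|_1+\|D^2W\|_\infty)$ is bounded. If $\nabla W(t_0)\in L^1$, then $\|\nabla W\|_1$ is bounded.
\end{proposition}

\begin{proof}
This is standard; compare \cite{KW,DI,JLR}. Let $F$ denote the right-hand side. A local mild solution with the stated $L^1$ bounds is given by the contraction argument of \cite[Propositions 3.1 and 3.2]{KW}. That argument uses only \eqref{A1} and the local Lipschitz dependence of $F$ on $\nabla W$. Continuity in $L^1$ and the Lipschitz bound give $W\in C([t_0,T];C_0)$.

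A spatial difference quotient $w$ of $W$ has a bounded initial datum and a source bounded by $C(1+|\nabla w|)$. The singular Gronwall lemma therefore gives the bound on $D^2W$. For $t>s>t_0$, the formula
\[
D^2W(t)=\nabla G_{t-s}*\nabla W(s)+\int_s^t\nabla G_{t-\tau}*\nabla F(\tau)\,d\tau
\]
shows that $D^2W$ is continuous. By Duhamel's formula, the right time derivative of $W$ is the continuous function $-\cL W+F$. So $W$ is classical.

The solution of \eqref{aux} is global because $F$ is globally Lipschitz in $\nabla W$. For \eqref{eq}, comparison of $u(x+h,t)$ with $u(x,t)+|h|\,\|\nabla u_0\|_\infty$ bounds the gradient, and again the solution is global.
\end{proof}

By comparison, $S(t)$, $\|u(t)\|_\infty$ and $\|\nabla u(t)\|_\infty$ are nonincreasing. So is the $L^\infty$ distance between two solutions. If $\theta\ge1$, then $\theta u$ is a subsolution of \eqref{eq}. Duhamel's formula gives, for $0\le s\le t$,
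\begin{equation}\label{basic}
u(t)\ge G_{t-s}*u(s),\qquad u_-(t)\le G_t*|u_0|,\qquad M(t)-M(s)=\int_s^t\|\nabla u(\tau)\|_q^q\,d\tau.
\end{equation}
In particular,
\begin{equation}\label{neg}
\|u_-(t)\|_1\le\|u_0\|_1,\qquad \|u_-(t)\|_\infty\le Ct^{-N/\alpha}.
\end{equation}

We conclude with two estimates for equations with a drift. The first allows a large drift over one time scale.

\begin{lemma}\label{lem:smooth}
Let $w$ be a bounded mild solution of $w_t+\cL w=F$ on $[s,s+\tau]$, with $\nabla w$ bounded and $|F|\le B|\nabla w|$. Then
\[
|w(s+\tau)|+\tau^{1/\alpha}|\nabla w(s+\tau)|\le H*|w(s)|,
\]
where $H\ge0$, and $\|H\|_1$ is bounded in terms of $\cL$ and an upper bound for $B\tau^{1-1/\alpha}$.
\end{lemma}

\begin{proof}
Take $s=0$ and iterate the pointwise inequality
\[
|\nabla w(t)|\le|\nabla G_t|*|w(0)|+B\int_0^t|\nabla G_{t-\sigma}|*|\nabla w(\sigma)|\,d\sigma.
\]
The remainder tends to $0$ because $\nabla w$ is bounded. We obtain $|\nabla w(t)|\le H_t*|w(0)|$ with
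\[
\|H_t\|_1\le Ct^{-1/\alpha}\sum_{n\ge0}\frac{(CBt^{1-1/\alpha})^n}{\Gamma((n+1)(1-1/\alpha))}.
\]
Inserting this in Duhamel's formula gives the bound for $w$.
\end{proof}

The second estimate allows a small drift over many time scales. Fix $T\in[1,\infty]$ and $\kappa\in[0,N/\alpha]$. For $1\le t\le T$, put
\begin{equation}\label{norm}
[g]_t=\sup_{t\le\tau\le T}\tau^\kappa\big\|G_{\tau-t}*|g|\big\|_\infty,
\end{equation}
where $\tau$ is finite and $G_0$ is the Dirac mass. Treating $\tau\le2t$ and $\tau\ge2t$ separately, we get
\begin{equation}\label{norm1}
t^\kappa\|g\|_\infty\le[g]_t\le Ct^\kappa\|g\|_\infty+C\|g\|_\infty^{1-\vartheta}\|g\|_1^\vartheta,\qquad\vartheta=\alpha\kappa/N.
\end{equation}
Moreover, for $1\le s<t$,
\begin{equation}\label{norm2}
[G_{t-s}*g]_t\le[g]_s,\qquad[\nabla G_{t-s}*g]_t\le C(t-s)^{-1/\alpha}[g]_s.
\end{equation}
For the second inequality, use $|\nabla G_{t-s}|\le|\nabla G_{(t-s)/2}|*G_{(t-s)/2}$, and note that $\tau'=\tau-(t-s)/2$ satisfies $\max(s,\tau/2)\le\tau'\le T$. The inequalities \eqref{norm2} also hold for $[g]_t=\|g\|_1$. For either choice of norm, we write
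\[
E(W,t)=[W(t)]_t+t^{1/\alpha}[\nabla W(t)]_t.
\]

\begin{lemma}\label{lem:drift}
For each $\delta\in(0,1)$ there are $\e,C>0$, depending only on $\delta$ and $\cL$, with the following property. Let $W$ be a mild solution of $W_t+\cL W=F$ on a compact interval $[t_0,t_1]\subset[1,T]$, bounded in $W^{1,1}\cap W^{1,\infty}$. If $|F|\le\e t^{1/\alpha-1}|\nabla W|+f$, then
\[
E(W,t)\le Ct^\delta\Big(t_0^{-\delta}E(W,t_0)+\sup_{t_0\le s\le t_1}s^{1-\delta}[f(s)]_s\Big),\qquad t_0\le t\le t_1.
\]
\end{lemma}

\begin{proof}
Let $I$ be the expression in parentheses. Put $Y=\sup_tt^{1/\alpha-\delta}[\nabla W(t)]_t$, which is finite by \eqref{norm1}. Then $[F(s)]_s\le(\e Y+I)s^{\delta-1}$. The term $G_{t-t_0}*W(t_0)$ contributes at most $CE(W,t_0)$ to $E(W,t)$: put the derivative on $W(t_0)$ if $t\le2t_0$, and on the kernel otherwise. By \eqref{norm2},
\[
E(W,t)\le Ct_0^\delta I+C(\e Y+I)\int_0^t\big(1+t^{1/\alpha}(t-s)^{-1/\alpha}\big)s^{\delta-1}ds\le C_\delta(I+\e Y)t^\delta.
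\]
If $C_\delta\e\le1/2$, then $Y\le2C_\delta I$, and the assertion follows.
\end{proof}

\section{Mass evolution in the diffusive case}

Only \eqref{A1} is assumed in this section. Gradient bounds of the following kind were obtained for the Laplacian by Bernstein's method in \cite{BL,GGK}. We give a proof by comparison, which does not depend on the form of $\cL$.

\begin{lemma}\label{lem:grad}
Let $q>1$. For $0\le s<t$,
\begin{equation}\label{bern}
(q-1)(t-s)|\nabla u(x,t)|^q\le S(s)-u(x,t).
\end{equation}
In particular,
\begin{equation}\label{bern2}
\|\nabla u(t)\|_\infty^q\le C(q)\,t^{-1}\|u(t/2)\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
We may take $s=0$. Let $\zeta\in\R^N$, $\theta\in(0,1)$ and $\sigma=1-\theta^{q-1}$. Define
\[
\bar u(x,t)=\theta u(x+\sigma t\zeta,t)+(1-\theta)S(0)+\theta\sigma c_q|\zeta|^{q'}t.
\]
The functions $|p|^q$ and $c_q|\zeta|^{q'}$ are Legendre conjugates. Hence, with $p=\nabla u(x+\sigma t\zeta,t)$,
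\[
\bar u_t+\cL\bar u-|\nabla\bar u|^q=\theta\sigma\big(|p|^q+\zeta\cdot p+c_q|\zeta|^{q'}\big)\ge0.
\]
Since $\bar u(0)\ge u_0$, we have $\bar u-u\ge0$. Dividing by $1-\theta$ and letting $\theta\to1$ gives
\[
0\le S(0)-u+(q-1)t\big(\zeta\cdot\nabla u+c_q|\zeta|^{q'}\big).
\]
It remains to minimize over $\zeta$.
\end{proof}

From now on, whenever $q>q_c$, we fix
\begin{equation}\label{delta}
0<\delta<\min\Big\{1,\ \frac1{q'}\Big(\frac N\alpha-\gamma\Big)\Big\},
\end{equation}
and we let $\e$ be the corresponding constant of Lemma \ref{lem:drift}. Note that $\gamma+\delta<N/\alpha$.

\begin{lemma}\label{lem:crit}
Let $q>q_c$. The solution $u$ is diffusive if
\begin{equation}\label{smallgrad}
\|\nabla u(t)\|_\infty^{q-1}\le\e t^{1/\alpha-1}
\end{equation}
for all large $t$. In particular, it is diffusive if $\|u(t)\|_\infty=o(t^{-\gamma})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:drift} to $u$, with $f=0$ and $T=\infty$, first with the $L^1$ norm and then with $\kappa=N/\alpha$. For large $t$, this gives
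\[
\|\nabla u(t)\|_1\le Ct^{\delta-1/\alpha},\qquad\|\nabla u(t)\|_\infty\le Ct^{\delta-(N+1)/\alpha}.
\]
Hence $F=|\nabla u|^q$ satisfies, for all $p\in[1,\infty]$,
\[
\|F(t)\|_p\le Ct^{-1-\eta-\beta(0,p)},\qquad\eta=(q-1)(N/\alpha-\gamma)-q\delta>0.
\]
By \eqref{basic}, $M_\infty<\infty$. Let $s$ be large and $t\ge2s$. In Duhamel's formula, use $\|F\|_1$ on $[s,t/2]$ and $\|F\|_p$ on $[t/2,t]$. By \eqref{kernel},
\[
t^{\beta(j,p)}\big\|\nabla^j\big(u(t)-G_{t-s}*u(s)\big)\big\|_p\le Cs^{-\eta},\qquad j=0,1.
\]
Letting $t\to\infty$, with the help of \eqref{linas}, and then $s\to\infty$, we obtain \eqref{D}. The last assertion follows from \eqref{bern2} and \eqref{gamma}.
\end{proof}

The next proposition yields both the endpoint $q=\alpha$ and the sharpness of the threshold. Comparing a solution with multiples of another one is a classical device for convex nonlinearities. Here we show that the multiple can be increased indefinitely, because the gradient is small wherever the two functions nearly touch.

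\begin{proposition}\label{prop:key}
Let $q_c<q\le\alpha$ and $\theta_0>1$. Let $u$ and $v$ be the solutions with data $u_0$ and $\theta_0u_0$. If $\|v(t)\|_\infty=O(t^{-\gamma})$ as $t\to\infty$, then $u$ is diffusive.
\end{proposition}

\begin{proof}
We have $\theta_0u\le v$, so $\|u(t)\|_\infty=O(t^{-\gamma})$ by \eqref{neg}. It follows that
\begin{equation}\label{C2}
\|\nabla^ju(t)\|_\infty+\|\nabla^jv(t)\|_\infty\le Ct^{-\gamma-j/\alpha},\qquad j=0,1,2,\quad t\ge4.
\end{equation}
For $j=1$ this is \eqref{bern2}. For $j=2$, apply Lemma \ref{lem:smooth} on $[t/2,t]$ to spatial difference quotients, with $B=Ct^{1/\alpha-1}$.

Consider the set
\[
J=\big\{\theta\ge\theta_0:\ \|(\theta u-v)_+(t)\|_\infty=o(t^{-\gamma})\text{ as }t\to\infty\big\}.
\]
It contains $\theta_0$, and it is closed by \eqref{C2}. We shall show that it has no largest element, so that it is unbounded. This suffices. Indeed, $\limsup t^\gamma S(t)\le C/\theta$ for every $\theta\in J$. Together with \eqref{neg}, this gives $\|u(t)\|_\infty=o(t^{-\gamma})$, and Lemma \ref{lem:crit} applies.

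Fix $\theta\in J$. The constants below may depend on $\theta$.

\medskip
\emph{Step 1. For every $\eta>0$, there are $\theta'\in(\theta,\theta+1)$ and $t_0\ge8$ such that}
\begin{equation}\label{touch}
t\ge t_0,\quad\theta'u(x,t)\ge v(x,t)\quad\Longrightarrow\quad|\nabla u(x,t)|\le2\eta\,t^{-\gamma-1/\alpha}.
\end{equation}
For $\tau\ge8$, put $U(x,t)=\tau^\gamma u(\tau^{1/\alpha}x,\tau t)$, and define $V$ from $v$ in the same way. By \eqref{gamma}, both functions solve \eqref{eq} with $\cL$ replaced by the L\'evy operator $\cL_\tau$ of symbol $\tau a(\tau^{-1/\alpha}\xi)$. On $\R^N\times[\frac12,1]$, they are bounded together with two spatial derivatives, uniformly in $\tau$. Since $\theta\in J$, there are numbers $\omega_\tau\ge0$, tending to $0$ as $\tau\to\infty$, such that
\[
z:=V-\theta U+\omega_\tau\ge0\qquad\text{on }\R^N\times[\tfrac12,1].
\]
By convexity, this function satisfies
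\begin{equation}\label{zeq}
z_t+\cL_\tau z=|\theta\nabla U+\nabla z|^q-\theta|\nabla U|^q\ge(\theta^q-\theta)|\nabla U|^q-C|\nabla z|.
\end{equation}

For a unit vector $e$ and $h>0$, let $d(x,t)=(U(x+he,t)-U(x,t))/h$. The equation for $U$ and the bounds on its derivatives give
\[
|d|+|\nabla d|+|d_t+\cL_\tau d|\le C,\qquad|d-e\cdot\nabla U|\le Ch,
\]
with $C$ independent of $\tau$, $e$ and $h$. Take $h$ so small that $Ch\le\eta/2$. For $k>0$, consider
\[
\phi=k\big(t-\tfrac12\big)(d-\eta)-z.
\]
This function is nonpositive at $t=\frac12$ and at spatial infinity. At a positive spatial maximum of $\phi$ we have $d>\eta$, because $z\ge0$. Hence $|\nabla U|\ge\eta/2$ there. Also, $\nabla\phi=0$ gives $|\nabla z|\le Ck$. By \eqref{zeq}, at such a point
\[
\phi_t+\cL_\tau\phi\le Ck-(\theta^q-\theta)(\eta/2)^q.
\]
Since $\theta>1$, we can fix $k>0$, independent of $\tau$, $e$ and $h$, for which the right-hand side is negative. Lemma \ref{lem:max} then gives $\phi\le0$. Taking $t=1$, letting $h\to0$ and maximizing over $e$, we obtain
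\[
|\nabla U(x,1)|\le\eta+2z(x,1)/k.
\]
If $\theta'U(x,1)\ge V(x,1)$, then $z(x,1)\le C(\theta'-\theta)+\omega_\tau$. This is at most $k\eta/2$ when $\theta'$ is close to $\theta$ and $\tau$ is large. So \eqref{touch} holds.

\medskip
\emph{Step 2. For a suitable $\eta$, we have $\theta'\in J$.}
Choose $\eta$ with $q(2\eta(\theta+1))^{q-1}\le\e$, and put $w=\theta'u-v$. Wherever $t\ge t_0$ and $w\ge0$, convexity and \eqref{touch} give
\[
w_t+\cL w\le|\theta'\nabla u|^q-|\nabla v|^q\le q|\theta'\nabla u|^{q-1}|\nabla w|\le\e t^{1/\alpha-1}|\nabla w|.
\]
Let $W\ge0$ solve \eqref{aux} with $f=0$ and $W(t_0)=w_+(t_0)\in W^{1,1}\cap W^{1,\infty}$. At a positive spatial maximum of $w-W$ we have $w>0$ and $\nabla w=\nabla W$. Thus $w\le W$ by Lemma \ref{lem:max}. Lemma \ref{lem:drift}, with $\kappa=N/\alpha$ and $T=\infty$, now gives
\[
\|w_+(t)\|_\infty\le Ct^{\delta-N/\alpha}=o(t^{-\gamma}).
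\]
Hence $\theta'\in J$, and $\theta$ is not the largest element of $J$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:diff}]
Note that $\alpha>q_c$ and that all solutions are bounded. If $q>\alpha$, then $\gamma<0$, and Lemma \ref{lem:crit} applies. If $q=\alpha$, then $\gamma=0$, and Proposition \ref{prop:key} applies with $\theta_0=2$.
\end{proof}

\section{Self-similar asymptotics in the hyperbolic case}

In the rest of the paper, we assume \eqref{A1}--\eqref{A2} and $1<q<\alpha$. Put $\nu=\alpha/q'$. Then $0<\nu<1$ and $\gamma\nu=\alpha/q-1$.

We first bound the height which a solution can still lose after time $t$. The idea of using a one-sided bound on $D^2u$ for this purpose comes from \cite{BKL}.

\begin{lemma}\label{lem:drop}
If $\|u(t/4)\|_\infty\le A$ and $A^{q-1}t\ge1$, then
\[
S(t)\le m+CA^{1-\nu}t^{1-\alpha/q},
\]
where $C$ depends only on $q$ and $\cL$.
\end{lemma}

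\begin{proof}
We claim that, for any solution and any $\Lambda>0$ with $\|\nabla u_0\|_\infty\le\Lambda$,
\begin{equation}\label{semiconv}
D^2u(x,s)\ge-C(q)\Lambda^{2-q}s^{-1}\,\mathrm{Id}.
\end{equation}
Since $q<2$, for $|p_1|,|p_2|\le\Lambda$ we have
\[
\frac{|p_1|^q+|p_2|^q}2-\Big|\frac{p_1+p_2}2\Big|^q\ge c\Lambda^{q-2}|p_1-p_2|^2\ge\frac12|\zeta||p_1-p_2|-C\Lambda^{2-q}|\zeta|^2.
\]
Hence, for every $\zeta\in\R^N$, the function
\[
\tfrac12\big(u(x+s\zeta,s)+u(x-s\zeta,s)\big)+C\Lambda^{2-q}|\zeta|^2s
\]
is a supersolution of \eqref{eq} with datum $u_0$. It therefore dominates $u(x,s)$, and letting $\zeta\to0$ gives \eqref{semiconv}.

Now let $s\ge t$ and $r=(A^{q-1}s)^{1/q}\ge1$. By \eqref{bern2}, $\|\nabla u(s/2)\|_\infty\le C(A/s)^{1/q}$. Applying \eqref{semiconv} from time $s/2$, we get $D^2u(s)\ge-CAr^{-2}\,\mathrm{Id}$. If $S(s)>0$, it is attained at some point $x$. There $\nabla u=0$ and
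\[
u(x+y,s)-u(x,s)\ge-CA\min(1,|y|^2/r^2).
\]
By \eqref{levy} and \eqref{Lform}, $u_t(x,s)=-\cL u(x,s)\ge-CAr^{-\alpha}$. Thus the lower right Dini derivative of the continuous function $S$ is at least $-CA^{1-\nu}s^{-\alpha/q}$. This is also true when $S(s)=0$. Integration over $(t,\infty)$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:gap}
If $m=0$, then $\|u(t)\|_\infty\le Ct^{-\min(\gamma,N/\alpha)}$ for $t\ge1$.
\end{proposition}

\begin{proof}
Let $\gamma'=\min(\gamma,N/\alpha)$ and $h(t)=\max\{1,t^{\gamma'}\|u(t)\|_\infty\}$. For $t\ge4$, the number $A=(t/4)^{-\gamma'}h(t/4)$ satisfies $A^{q-1}t\ge t^{q/\alpha}\ge1$. Lemma \ref{lem:drop}, the inequality $\gamma'\nu\le\alpha/q-1$ and \eqref{neg} give
\[
h(t)\le Ch(t/4)^{1-\nu},\qquad t\ge4.
\]
Since $h$ is bounded on $[1,4]$ and $0<1-\nu<1$, it is bounded on $[1,\infty)$.
\end{proof}

For $\cL=-\Delta$ and $u_0\ge0$, the case $p=\infty$ of the next result is \cite[Theorem 2.6]{BKL}.

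\begin{proposition}\label{prop:hyp}
If $m>0$, then $u$ is hyperbolic.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Fix $s,\eta>0$ and put $A=S(s)$. As $t\to\infty$, $Z_A(t)\to A$ locally uniformly. Hence $u(s)\le Z_A(s+\tau)+\eta$ for some $\tau>0$. We have $\partial_tZ_A=|\nabla Z_A|^q$ almost everywhere, and $t\mapsto Z_A(t)$ is $C^1$ with values in $L^1$. So $\bar u(t)=G_{t-s}*Z_A(t+\tau)+\eta$ is of class $C^{2,1}$ for $t>s$, and Jensen's inequality gives
\[
\bar u_t+\cL\bar u=G_{t-s}*|\nabla Z_A(t+\tau)|^q\ge|\nabla\bar u|^q.
\]
Thus $u\le\bar u$. By Lemma \ref{lem:A2} and since $q<\alpha$,
\[
\|G_{t-s}*Z_A(t+\tau)-Z_A(t+\tau)\|_\infty\le\int G_{t-s}(y)\min(A,Ct^{-1/q}|y|)\,dy\to0.
\]
Also, $Z_A(t+\tau)\le Z_m(t)+A-m+o(1)$ uniformly in $x$. Letting $s\to\infty$ and $\eta\to0$, we obtain
\begin{equation}\label{upper}
\limsup_{t\to\infty}\,\sup_x\,\big(u(x,t)-Z_m(x,t)\big)\le0.
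\end{equation}

\emph{Lower bound.} Let $x_t$ be a maximum point of $u(t)$. Since $u(x_t,t)\ge m>0$, \eqref{upper} implies $|x_t|=o(t^{1/q})$. By \eqref{bern}, the function $(S(s)-u(\cdot,t))^{1/q'}$ is Lipschitz with constant $c_q^{1/q'}(t-s)^{-1/q}$. Therefore
\[
(S(s)-u(x,t))^{1/q'}\le(S(s)-m)^{1/q'}+c_q^{1/q'}(t-s)^{-1/q}|x-x_t|.
\]
With $s=\sqrt t$, this gives $u(t)\ge Z_m(t)-o(1)$ uniformly on the support of $Z_m(t)$. Outside the support, the same follows from \eqref{neg}. We have proved \eqref{H} for $p=\infty$.

\emph{Tails.} We first show that $g(x)=\sup_{|y-x|<1}|u(y,1)|$ is integrable. Let $Y_p$ be the space with norm $\int\|w\|_{L^p(\{|y-x|<1\})}\,dx$, so that $Y_1=L^1$. Convolution with an $L^1$ function is bounded on $Y_p$. By Lemma \ref{lem:smooth}, if $u(s)\in Y_p$, then $u(t)$ and $\nabla u(t)$ belong to $Y_p$ for $t>s$. The Sobolev inequality on unit balls then gives $u(t)\in Y_r$, where $1/r=1/p-1/(N+1)$. After $N+1$ such steps we get $u(1)\in Y_\infty$, as claimed.

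Fix $T\ge2$. Put $\rho=T^{1/q}$ and $\Psi=C(N)\,e^{-\langle\cdot/\rho\rangle}*g$, with $C(N)$ so large that $\Psi\ge|u(1)|$. Note that $|\nabla\Psi|\le\Psi/\rho$. By \eqref{bern2}, $u$ is a subsolution of $w_t+\cL w=B(t)|\nabla w|$ with $B(t)=Ct^{1/q-1}$. The function
\[
\exp\Big(\rho^{-1}\int_1^tB(s)\,ds\Big)\,G_{t-1}*\Psi
\]
is a supersolution of the same equation. Since $\int_1^TB\le C\rho$, comparison gives
\[
u(T)\le Ce^{-\langle\cdot/\rho\rangle}*G_{T-1}*g,
\]
with $C$ independent of $T$. The function $G_{T-1}*g$ has integral $\|g\|_1$. By Lemma \ref{lem:A2}, its integral over $\{|x|>\rho\}$ tends to $0$ as $T\to\infty$. Using \eqref{neg} as well, we conclude that
\[
\lim_{R\to\infty}\limsup_{T\to\infty}\,T^{-N/q}\int_{|x|>RT^{1/q}}|u(x,T)|\,dx=0.
\]
Together with the uniform convergence, this proves \eqref{H} for $p=1$. The other values of $p$ follow by interpolation.
\end{proof}

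\begin{proof}[\bf Proof of Theorem \ref{th:hyp}]
If $m>0$, Proposition \ref{prop:hyp} applies. Suppose that $m=0$. Since $\gamma\ge N/\alpha$, Proposition \ref{prop:gap} and \eqref{basic} give
\[
(G_{t-s}*u(s))(0)\le u(0,t)\le Ct^{-N/\alpha}.
\]
Let $t\to\infty$. By \eqref{linas} and Lemma \ref{lem:A2}, $M(s)P_1(0)\le C$ for all $s>0$. Thus $M_\infty$ is finite.

We now argue as in the proof of \cite[Theorem 2.7]{KW}. By \eqref{basic}, $\|u(t)-G_{t-s}*u(s)\|_1=M(t)-M(s)$. Hence $\tilde u(t)=t^{N/\alpha}u(t^{1/\alpha}\,\cdot,t)$ converges to $M_\infty P_1$ in $L^1$. If $M_\infty\ne0$, lower semicontinuity gives $\liminf\|\nabla\tilde u(t)\|_q>0$. Then, for large $t$,
\[
\|\nabla u(t)\|_q^q=t^{(N-(N+1)q)/\alpha}\|\nabla\tilde u(t)\|_q^q\ge c/t,
\]
which contradicts $M_\infty<\infty$. So $M_\infty=0$ and $\|u(t)\|_1\to0$.

Finally, if $u_0\not\equiv0$ and $\int u_0\ge0$, then $M_\infty>0$ by \eqref{basic}. In that case $m=0$ is impossible.
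\end{proof}

\section{Mass evolution in the threshold case}

In this section $q_c<q<\alpha$, so that $0<\gamma<N/\alpha$. The constants $\delta$ and $\e$ are those fixed in \eqref{delta}. We begin with a scale-invariant smallness criterion.

\begin{lemma}\label{lem:small}
For every $B>0$ there is $\eta>0$, independent of the solution, such that $u$ is diffusive if, for some $s\ge1$,
\begin{equation}\label{small}
\|u(s)\|_\infty\le\eta s^{-\gamma}\qquad\text{and}\qquad\|u(2s)\|_1\le Bs^{N/\alpha-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\le1$ and $t_0=3s$. By \eqref{bern2}, $\|\nabla u(t)\|_\infty\le C\eta^{1/q}s^{-\gamma-1/\alpha}$ for $t\ge2s$. Lemma \ref{lem:smooth} on $[2s,3s]$ gives
\[
\|u(t_0)\|_1+t_0^{1/\alpha}\|\nabla u(t_0)\|_1\le CBs^{N/\alpha-\gamma}.
\]
Use the norm \eqref{norm} with $T=\infty$ and $\kappa=\gamma+\delta$, so that $\vartheta<1$. By \eqref{norm1},
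\[
E(u,t_0)\le\omega t_0^\delta,\qquad\omega=C\big(\eta^{1/q}+\eta^{(1-\vartheta)/q}B^\vartheta\big).
\]
For small $\eta$, \eqref{smallgrad} holds on $[t_0,2t_0]$. Suppose that it holds on $[t_0,t_1]$. Then Lemma \ref{lem:drift} gives $\|\nabla u(t_1)\|_\infty\le C\omega t_1^{-\gamma-1/\alpha}$. For small $\eta$, this implies $\|\nabla u(t_1)\|_\infty^{q-1}\le\frac\e2t_1^{1/\alpha-1}$. Since $\|\nabla u(t)\|_\infty$ is nonincreasing, \eqref{smallgrad} holds on $[t_0,2t_1]$. By induction it holds for all $t\ge t_0$, and Lemma \ref{lem:crit} applies.
\end{proof}

Next we show that decay at the rate $t^{-\gamma}$ limits the growth of mass. No pointwise bound on the tails of $u_0$ or of $\Pi$ is available. We therefore use a barrier with two parts: an explicit function for the bulk of the solution, and a solution of \eqref{aux} which collects the long jumps.

\begin{proposition}\label{prop:mass}
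If $\|u(t)\|_\infty\le At^{-\gamma}$ for $t\ge1$, then $\|u(t)\|_1\le Ct^{N/\alpha-\gamma}$ for $t\ge1$.
\end{proposition}

\begin{proof}
Fix $T>1$, and let $K\ge1$ be a parameter. The constants below are independent of $T$ and $K$.

\emph{The explicit part.} For $1\le t\le T$, put
\[
\rho(t)=K(T^\delta t^{1-\delta})^{1/\alpha}\ge Kt^{1/\alpha},\qquad\Phi(x,t)=Ae^{\langle R\rangle}t^{-\gamma}e^{-\langle x/\rho(t)\rangle}.
\]
Here $R\ge2$ is chosen so that $\frac{1-\delta}\alpha\,|\xi|^2/\langle\xi\rangle\ge\gamma+1$ for $|\xi|\ge R$. Then
\begin{equation}\label{Phi1}
\Phi\ge u\quad\text{for }|x|\le R\rho(t),\qquad\Phi_t\ge\Phi/t\quad\text{for }|x|\ge R\rho(t).
\end{equation}
Moreover, for $|y|\le\rho$,
\begin{equation}\label{Phi2}
|\nabla\Phi|\le\Phi/\rho,\qquad|\nabla\Phi|^q\le CK^{-q}\Phi/t,\qquad|D^2\Phi(x+y,t)|\le C\rho^{-2}\Phi(x,t).
\end{equation}

\emph{The long jumps.} Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $W\ge0$ solve \eqref{aux} on $[1,T]$ with
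\[
W(x,1)=\big(1-\chi(x/K)\big)u_+(x,1),\qquad f(x,t)=\int u_+(x+y,t)\min\Big(1,\frac{|y|^2}{\rho(t)^2}\Big)\Pi(dy).
\]
Both $u(1)$ and $\nabla u(1)$ are integrable and Lipschitz, so they vanish at infinity. Hence
\[
\omega(K):=\|W(1)\|_{W^{1,1}}+\|W(1)\|_{W^{1,\infty}}+K^{-\alpha}\to0\qquad\text{as }K\to\infty.
\]
By \eqref{levy}, the measure in the definition of $f(s)$ has total mass at most $C\rho(s)^{-\alpha}=CK^{-\alpha}T^{-\delta}s^{\delta-1}$. By \eqref{basic},
\[
G_{\tau-s}*u_+(s)\le u(\tau)+G_\tau*|u_0|\le C\tau^{-\gamma},\qquad1\le s\le\tau.
\]
So, in the norm \eqref{norm} with $\kappa=\gamma+\delta$ and the present $T$, we have $[f(s)]_s\le CK^{-\alpha}s^{\delta-1}$. Lemma \ref{lem:drift} and \eqref{norm1} give
\begin{equation}\label{W1}
\|\nabla W(t)\|_\infty\le C\omega(K)\,t^{-\gamma-1/\alpha},\qquad1\le t\le T.
\end{equation}
Put $\mu=\|u_+(T)\|_1+\|u_0\|_1$. By \eqref{neg} and the monotonicity of $M$, we have $\|u_+(s)\|_1\le\mu$ for $s\le T$. Lemma \ref{lem:drift} with the $L^1$ norm therefore gives
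\begin{equation}\label{W2}
\|W(T)\|_1\le CT^\delta+CK^{-\alpha}\mu.
\end{equation}

\emph{Comparison.} We claim that $z=u-\Phi-W$ is nonpositive if $K$ is large. This holds at $t=1$, by \eqref{Phi1} and because $R\rho(1)\ge2K$. Let $x$ be a point where $z(\cdot,t)$ has a positive global maximum. Then $|x|>R\rho$. At $x$, the function $h=u(t)-W(t)$ satisfies $h>0$, $\nabla h=\nabla\Phi$ and $D^2h\le D^2\Phi$.

For $|y|\le\rho$ we use $h(x+y)-h(x)\le\Phi(x+y,t)-\Phi(x,t)$. For $|y|>\rho$ we use $h(x+y)-h(x)\le u_+(x+y,t)$. With \eqref{Phi2}, this gives
\[
h(x+y)-h(x)-y\cdot\nabla h(x)\le
\begin{cases}
C\Phi(x,t)|y|^2/\rho^2,&|y|\le\rho,\\
u_+(x+y,t)+\Phi(x,t)|y|/\rho,&|y|>\rho.
\end{cases}
\]
By \eqref{levy} and \eqref{Lform}, $-\cL h(x)\le CK^{-\alpha}\Phi/t+f$. Also, $|\nabla u|^q\le2^{q-1}(|\nabla\Phi|^q+|\nabla W|^q)$ at $x$. Using \eqref{Phi1}--\eqref{W1}, we obtain at this point
\begin{align*}
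z_t&=-\cL h+|\nabla u|^q-\e t^{1/\alpha-1}|\nabla W|-f-\Phi_t\\
&\le\big(CK^{-\alpha}+CK^{-q}-1\big)\frac\Phi t+\big(C\omega(K)^{q-1}-\e\big)t^{1/\alpha-1}|\nabla W|.
\end{align*}
This is nonpositive for all large $K$, independently of $T$. The claim follows from Lemma \ref{lem:max}.

Integrating $u_+(T)\le\Phi(T)+W(T)$ and using \eqref{W2}, we find
\[
\mu\le CK^NT^{N/\alpha-\gamma}+CT^\delta+CK^{-\alpha}\mu.
\]
Fix $K$ so large that the last term is at most $\mu/2$. Since $\delta<N/\alpha-\gamma$, we get $\|u(T)\|_1\le\mu\le CT^{N/\alpha-\gamma}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:threshold}]
For $\theta\ge0$, let $u_\theta$ be the solution with datum $\theta\varphi$, and let $m(\theta)$ be the limit of its supremum. By comparison, $m(\theta)$ is Lipschitz continuous and $m(\theta)/\theta$ is nondecreasing. Propositions \ref{prop:gap} and \ref{prop:key} show that
\begin{equation}\label{below}
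m(\theta_1)=0\quad\Longrightarrow\quad u_\theta\text{ is diffusive for }0<\theta<\theta_1.
\end{equation}
If $\varphi\le0$, then $m(2)=0$, so $u_1$ is diffusive.

Let $\sup\varphi>0$, and fix $t>0$ with $c_0=\sup G_t*\varphi>0$. For large $\theta$, \eqref{basic} and Lemma \ref{lem:drop} with $A=\theta\|\varphi\|_\infty$ give
\[
c_0\theta\le m(\theta)+C\theta^{1-\nu}.
\]
Thus $m(\theta)>0$ for large $\theta$, and the zero set of $m$ is a compact interval $[0,\theta_*]$. Assertion (i) follows from \eqref{below}, and (iii) from Proposition \ref{prop:hyp}.

Suppose that $u=u_{\theta_*}$ is diffusive. Then $\|u(s)\|_\infty=O(s^{-N/\alpha})$ and $\|u(2s)\|_1=O(1)$. Hence, for some $s$, both inequalities \eqref{small} with $B=1$ are strict. Lemma \ref{lem:smooth}, applied to $u_\theta-u$, shows that they also hold for $u_\theta$ when $\theta$ is slightly larger than $\theta_*$. These solutions are diffusive by Lemma \ref{lem:small}, which contradicts $m(\theta)>0$. So $u$ is not diffusive. Since the zero solution is diffusive, this also proves $\theta_*>0$.

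It remains to prove \eqref{T} for $u$. Propositions \ref{prop:gap} and \ref{prop:mass} give the upper bound for $p=\infty$ and $p=1$, and hence for all $p$. In particular, the second inequality in \eqref{small} holds for all $s\ge1$, with a fixed $B$. Since $u$ is not diffusive, Lemma \ref{lem:small} gives $\eta>0$ such that
\[
\|u(t)\|_\infty>\eta t^{-\gamma}\qquad\text{for all }t\ge1.
\]
By \eqref{bern2}, $\|\nabla u(t)\|_\infty\le Ct^{-\gamma-1/\alpha}$ for $t\ge2$. Hence $|u(t)|\ge\frac\eta2t^{-\gamma}$ on a ball of radius $ct^{1/\alpha}$. This gives the lower bound in \eqref{T} and proves (ii).
\end{proof}

\end{document}
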